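\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\buchi{B\"uchi}
\newcommand\cobuchi{Co-B\"uchi}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\scL{\mathcal L}

\begin{document}

\title{A short proof that minimising Good-for-Games automata is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schewe proved that it is NP-complete to minimise good-for-games (GFG) \buchi,
\cobuchi, and parity automata whose acceptance condition is placed on states.
We prove the full theorem with a simpler hard language.

The letters are the edges of a graph, and a letter carries a token across its
edge whenever the token stands on one of the two ends. On a connected graph
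with a triangle, recognising the words that move the token infinitely often
takes exactly $n+\tau$ states, where $n$ is the number of vertices and $\tau$
is the vertex cover number. The same holds for the complement, so one short
count serves all three acceptance conditions.
\end{abstract}

\section{Introduction}

A good-for-games (GFG) automaton is a nondeterministic automaton whose choices
can be made while the input is being read \cite{HP06}. How hard it is to
minimise one depends on where acceptance is recorded. With acceptance on
transitions, the \cobuchi\ case is in P \cite{AK19}, while the \buchi\ case is
NP-hard by an intricate reduction from Hamiltonian paths \cite{AE25}. With
acceptance on states, Schewe \cite{Sch20} showed that the \buchi, \cobuchi, and
parity cases are all NP-complete. This paper gives a simpler proof of his
theorem.

Most of the work in \cite{Sch20} goes into hardness, and builds on his vertex
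cover reduction for deterministic automata \cite{Sch10}. The language used
there has two kinds of words: infinite walks in a graph, and finite walks
followed by a stop symbol and a test of the last vertex. The test forces an
automaton to keep the vertices apart, at the price of a further layer of
states. A six-part lemma then classifies and counts the states. The \cobuchi\
case is treated with a second language, a second version of that lemma, and a
correctness proof of its own.

The shortest form of the reduction that we know is due to Casares
\cite[Section~2]{Cas25}. It has no stop symbol and arrives at the count
$n+\tau$. It concerns a different problem, however: only automata with a
locally bijective morphism onto a given automaton compete, so every state
belongs to a single vertex by assumption. For minimisation, this has to be
deduced from the language.

We choose a language for which the deduction is immediate. Each edge $e$ is a
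letter that exchanges its two ends and fixes every other vertex, and we ask
whether a token moves infinitely often. The word $e^\omega$ is then accepted
from a vertex $v$ exactly when $v\in e$. This single fact keeps the vertices
apart, forces an odd priority at every vertex, and forces an even priority at
one end of every edge. There is no stop symbol, no testing layer, and no
ill-formed input, and the \cobuchi\ language is just the complement.

The idea of doubling the vertices of a cover, and of counting odd and even
states to match, is Schewe's \cite{Sch10,Sch20}. Edges also serve as letters
that tell vertices apart in a vertex cover reduction for suffix-reading
automata on finite words \cite{KSVV24}. Our contribution is the token language
and the shorter argument that it allows. For inclusion in NP we claim no new
idea: we give a condensed but complete version of the simulation argument of
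\cite{Sch20}, which draws on \cite{HP06,KS15}.

\section{Automata}

\subsection{Nondeterministic Parity Automata}

We work with the automata of \cite{Sch20}. A \emph{parity automaton}
$\A=(\Sigma,Q,q_0,\delta,\pi)$ has a finite non-empty alphabet $\Sigma$ and a
finite set $Q$ of states. It also has two \emph{sinks} $\top$ and $\bot$, which
do not count towards its size, and we put $Q_+=Q\cup\{\top,\bot\}$. The initial
state $q_0$ lies in $Q_+$. For $q\in Q_+$ and $a\in\Sigma$, the set
$\delta(q,a)$ is $\{\top\}$, $\{\bot\}$, or a non-empty subset of $Q$, and each
sink leads only to itself. The map $\pi\colon Q_+\to\mathbb N$ assigns
\emph{priorities}, with $\pi(\top)$ even and $\pi(\bot)$ odd.

A \emph{run} on $a_0a_1\ldots\in\Sigma^\omega$ is a sequence $q_0q_1\ldots$
with $q_{i+1}\in\delta(q_i,a_i)$ for all $i$. It is \emph{accepting} if the
largest priority that it sees infinitely often is even, and \emph{rejecting}
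otherwise. The language $\scL(\A)$ consists of the words that have an accepting
run. Automata with the same language are \emph{equivalent}.

\subsection{\buchi\ and \cobuchi\ Automata}

A \emph{\buchi} automaton uses only the priorities $1$ and $2$. A
\emph{\cobuchi} automaton uses only $2$ and $3$.

\subsection{Deterministic and Good-for-Games Automata}

An automaton is \emph{deterministic} if every $\delta(q,a)$ is a singleton.

Consider a map $\nu\colon\Sigma^*\to Q_+$ with $\nu(\varepsilon)=q_0$ and
$\nu(ua)\in\delta(\nu(u),a)$ for all $u\in\Sigma^*$ and $a\in\Sigma$. Its
values on the prefixes of an infinite word form a run, the \emph{$\nu$-run}.
We call $\nu$ a \emph{GFG strategy} if the $\nu$-run is accepting on every word
of $\scL(\A)$. On all other words it is rejecting, like any run. An automaton
is \emph{good-for-games} if it has a GFG strategy; deterministic automata
always do.%
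\footnote{This is the standard notion \cite{HP06}. The formula in the arXiv
version of \cite{Sch20} hands the strategy the past states and only the current
letter. We read it as including the past letters, as the composition of
strategies in that paper requires. Our hardness proof is valid under either
reading, because the automata that we construct are deterministic.}

\subsection{Automata Transformations \& Conventions}

We write $\A_q$ for $\A$ started in $q$. If $\nu$ is a GFG strategy for $\A$,
then, for all $u\in\Sigma^*$ and $\alpha\in\Sigma^\omega$,
\begin{equation}\label{eq:residual}
\alpha\in\scL(\A_{\nu(u)}) \iff u\alpha\in\scL(\A).
\end{equation}
Indeed, an accepting run from $\nu(u)$ can be appended to the path that $\nu$
takes on $u$. Conversely, if $u\alpha\in\scL(\A)$, then the $\nu$-run on
$u\alpha$ is accepting and is in $\nu(u)$ after reading $u$.

The \emph{size} of $\A$ is either its number $|Q|$ of states or the number
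$\sum_{q\in Q,\,a\in\Sigma}|\delta(q,a)|$ of entries in its transition table.
The latter is at least $|Q|\cdot|\Sigma|$, with equality for deterministic
automata.

\section{Main Result}

\begin{theorem}[Schewe \cite{Sch20}]\label{theo:main}
Let $X$ be one of the types \buchi, \cobuchi, and parity, and let $Y$ be $X$ or
parity. For either measure of size, the following problem is NP-complete.
\begin{quote}
Given a good-for-games automaton $\A$ of type $X$ and a number $k$, decide
whether $\A$ is equivalent to a good-for-games automaton of type $Y$ and size
at most $k$.
\end{quote}
The problem is also NP-complete when $\A$ is required to be deterministic.
\end{theorem}

Five pairs $(X,Y)$, two measures, and two kinds of input make up the twenty
problems listed in \cite{Sch20}. As there, it is a promise that a
nondeterministic input is good-for-games, and no strategy is supplied with it.

Corollary~\ref{cor:inNP} gives inclusion in NP and Theorem~\ref{theo:hard}
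gives hardness. We rely on two classical results, both of which also underlie
the original proof: vertex cover is NP-hard, and Rabin objectives have
positional winning strategies.

\section{Inclusion in NP}

A small automaton is certified by two simulations, one in each direction.

\subsection{Simulation Game}

Let $\A$ and $\B$ be parity automata over the same alphabet. Their fair
simulation game \cite{HKR02} starts at the pair of initial states, and treats
sinks like other states. At a position $(p,q)$, \textsf{spoiler} picks a letter
$a$ and an $a$-successor $p'$ of $p$ in $\A$, which leads to the position
$(p',a,q)$. Then \textsf{verifier} picks an $a$-successor $q'$ of $q$ in $\B$,
which leads to $(p',q')$. She wins a play if his run is rejecting or hers is
accepting. We say that $\B$ \emph{simulates} $\A$ if she has a winning
strategy.

A \emph{Rabin objective} is given by pairs $(I_j,F_j)$ of sets of positions. A
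play meets it if, for some $j$, it visits $I_j$ infinitely often and $F_j$
finitely often. We use the following theorem \cite{Eme85,Zie98}: \emph{a player
who can enforce a Rabin objective from a position of a finite game graph can do
so positionally, that is, with moves that depend only on the current position.}

\begin{lemma}\label{lem:game}
Deciding whether $\B$ simulates $\A$ is in NP.
\end{lemma}

\begin{proof}
Each position has an $\A$-priority and a $\B$-priority. \textsf{Verifier} has a
Rabin objective with one pair for each odd priority of $\A$ and each even
priority of $\B$: this priority is to occur infinitely often, and the larger
ones of the same automaton finitely often. So we may guess a positional
strategy for her. Keep only the moves that it allows and the positions that are
then reachable.

The strategy fails exactly if there are an even $c$ and an odd $d$ such that
some closed walk has largest $\A$-priority $c$ and largest $\B$-priority $d$.
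To test a pair $(c,d)$, delete the positions with $\A$-priority above $c$ or
$\B$-priority above $d$, and look for a strongly connected component that
contains a move, a position of $\A$-priority $c$, and a position of
$\B$-priority $d$. Testing all pairs of priorities that occur takes polynomial
time.
\end{proof}

\begin{lemma}\label{lem:mutual}
Let $\A$ be good-for-games. Then $\B$ is good-for-games and equivalent to $\A$
if, and only if, $\A$ and $\B$ simulate each other.
\end{lemma}

\begin{proof}
If both automata are good-for-games and have the same language, then
\textsf{verifier} wins either game by following the GFG strategy of her own
automaton. Whenever \textsf{spoiler}'s run is accepting, the word is in the
common language, so her run is accepting too.

Now let them simulate each other. \textsf{Spoiler} may play any accepted word
along an accepting run, and a winning reply is an accepting run on the same
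word. Hence $\scL(\A)=\scL(\B)$. Take a GFG strategy $\nu$ for $\A$. Let
$\nu'(u)$ be the state of $\B$ that \textsf{verifier}'s winning strategy
reaches when \textsf{spoiler} plays $u$ and follows $\nu$. On each word of the
common language the $\nu$-run is accepting, and therefore so is the $\nu'$-run.
Thus $\nu'$ is a GFG strategy for $\B$.
\end{proof}

\begin{corollary}\label{cor:inNP}
Each problem of Theorem~\ref{theo:main} is in NP.
\end{corollary}

\begin{proof}
If $\A$ has size at most $k$, it is its own witness. Otherwise $k$ is
polynomially bounded in the length of the input. Guess an automaton $\B$ of
type $Y$ and size at most $k$, and check it by Lemmas~\ref{lem:game}
and~\ref{lem:mutual}. The guess is short: $\B$ has at most $k$ states under
either measure, and in a parity automaton the $i$-th smallest priority can be
replaced by $2i$ or $2i+1$, according to its parity.
\end{proof}

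\section{NP Hardness}

Graphs are finite, simple, and undirected, and an edge is a set of two
vertices. A \emph{vertex cover} of $G$ is a set of vertices that meets every
edge, and $\tau(G)$ is the least size of one. Deciding $\tau(G)\le k$, given
$G$ and $k$, is NP-hard \cite{Kar72}. We call a graph \emph{suitable} if it is
connected and contains a triangle.

\begin{lemma}\label{lem:cover}
Deciding $\tau(G)\le k$ is NP-hard for suitable graphs $G$.
\end{lemma}

\begin{proof}
Given a graph $H$ with at least one edge, join a new vertex to all of its
vertices. The resulting graph $G$ is suitable. A cover of $G$ consists either
of the new vertex and a cover of $H$, or of all vertices of $H$, of which there
are more than $\tau(H)$. So $\tau(G)=\tau(H)+1$.
\end{proof}

Fix a suitable graph $G=(V,E)$ and a vertex $v_0$. Let $E_v$ be the set of
edges that contain $v$. \emph{The sets $E_v$ are pairwise distinct, and none of
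them is $\emptyset$ or $E$.} Indeed, every vertex lies on some edge and misses
some side of the triangle. Moreover, as $G$ is connected and has at least three
vertices, for $v\neq w$ some edge has exactly one end in $\{v,w\}$.

Our alphabet is $E$. A letter $e$ sends a token from the vertex $v$ to
\[
v\cdot e=
\begin{cases}
w & \text{if } e=\{v,w\} \quad\text{(the token \emph{moves}),}\\
v & \text{if } v\notin e.
\end{cases}
\]
We extend this notation to finite words, letter by letter. The \emph{token
language} of $G$ is
\[
T=\{\alpha\in E^\omega \mid
\text{a token that starts on $v_0$ moves infinitely often on $\alpha$}\},
\]
and $\overline T=E^\omega\setminus T$ is its complement. When one letter $e$ is
repeated forever, a token on an end of $e$ shuttles between the two ends, and a
token elsewhere stands still. Hence, whenever $v_0\cdot u=v$,
\begin{equation}\label{eq:test}
ue^\omega\in T \iff e\in E_v .
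\end{equation}

\begin{lemma}\label{lem:lower}
A good-for-games parity automaton $\B$ for $T$ or for $\overline T$ has at
least $|V|+\tau(G)$ states.
\end{lemma}

\begin{proof}
Let $\scL(\B)=T$, and let $\nu$ be a GFG strategy for $\B$. Collect the states
that $\nu$ uses while the token is on $v$:
\[
Q_v=\{\nu(u)\mid u\in E^*,\ v_0\cdot u=v\}.
\]
By \eqref{eq:residual} and \eqref{eq:test}, the word $e^\omega$ is accepted
from a member of $Q_v$ exactly if $e\in E_v$. As the sets $E_v$ differ from
each other and from $\emptyset$ and $E$, the sets $Q_v$ are pairwise disjoint
and contain no sink.

Given $v$, use connectivity to choose $u$ with $v_0\cdot u=v$, and consider the
$\nu$-run on $ue^\omega$ for an edge $e$.
\begin{itemize}
\item If $v\notin e$, the run is rejecting and stays in $Q_v$ after $u$. Such
an edge exists, so $Q_v$ contains a state of odd priority.
\item If $e=\{v,w\}$, the run is accepting and stays in $Q_v\cup Q_w$ after
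$u$. So $Q_v$ or $Q_w$ contains a state of even priority.
\end{itemize}
Thus every vertex owns a state of odd priority, and the vertices that also own
one of even priority form a vertex cover. This makes at least $|V|+\tau(G)$
states.

For $\overline T$, read the same proof with acceptance and rejection exchanged,
and with odd and even exchanged.
\end{proof}

For a vertex cover $C$, let $\D_C$ be the deterministic \buchi\ automaton with
the states $(V\times\{1\})\cup(C\times\{2\})$, the initial state $(v_0,1)$, the
priorities $\pi(v,i)=i$, and the transitions
\[
(v,i)\xrightarrow{\ e\ }
\begin{cases}
(v\cdot e,\,2) & \text{if } v\in e \text{ and } v\cdot e\in C,\\
(v\cdot e,\,1) & \text{otherwise.}
\end{cases}
\]
Its sinks are unreachable. Let $\overline\D_C$ be the \cobuchi\ automaton with
the same states and transitions and with $\pi(v,i)=i+1$.

\begin{lemma}\label{lem:upper}
$\D_C$ recognises $T$, and $\overline\D_C$ recognises $\overline T$.
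\end{lemma}

\begin{proof}
$\D_C$ follows the token and sees priority $2$ exactly when the token has just
moved onto a vertex of $C$. The destinations of two successive moves are the
ends of an edge, so one of them is in $C$. Hence priority $2$ occurs infinitely
often exactly if the token moves infinitely often. Adding $1$ to the priorities
reverses the verdict on every run.
\end{proof}

These automata have $|V|+|C|$ states. A transition table has at least $|E|$
entries per state, and a deterministic one has exactly that many. Taking a
smallest cover $C$, we therefore obtain from Lemmas~\ref{lem:lower}
and~\ref{lem:upper}:

\begin{corollary}\label{cor:exact}
For both $T$ and $\overline T$, the least number of states of a good-for-games
parity automaton is $|V|+\tau(G)$, and the least number of table entries is
$(|V|+\tau(G))\cdot|E|$. Both minima are attained by a deterministic \buchi\
automaton for $T$, and by a deterministic \cobuchi\ automaton for
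$\overline T$.\qed
\end{corollary}

\begin{theorem}\label{theo:hard}
Each problem of Theorem~\ref{theo:main} is NP-hard.
\end{theorem}

\begin{proof}
We reduce from the problem of Lemma~\ref{lem:cover}. Given $G=(V,E)$ and $k$,
use the cover $V$: let $\A=\overline\D_V$ if $X$ is \cobuchi, and $\A=\D_V$
otherwise. This automaton has type $X$, is deterministic and hence
good-for-games, and can be built in polynomial time. Set the bound to $|V|+k$
for states, or to $(|V|+k)\cdot|E|$ for table entries. By
Corollary~\ref{cor:exact}, an equivalent good-for-games automaton of type $Y$
within this bound exists if, and only if, $\tau(G)\le k$.
\end{proof}

Together with Corollary~\ref{cor:inNP}, this proves Theorem~\ref{theo:main}.

\section{Discussion}

The lower bound examines only the words $ue^\omega$, and it treats a language
and its complement alike. Since the minima are attained by deterministic
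automata, the same reduction also gives the NP-hardness of deterministic
minimisation \cite{Sch10}.

Corollary~\ref{cor:exact} does not depend on the convention for sinks. The
automata $\D_C$ and $\overline\D_C$ never use them, and every state counted in
Lemma~\ref{lem:lower} has a successor in some $Q_w$ on every letter. So both
minima stay the same if reachable sinks are charged as states, or if
transitions into sinks are left out of the table.

The token language also shows where the difficulty lies. With acceptance on
transitions, one marks the moves of the token, and $|V|$ states suffice. The
vertex cover appears only when these marks have to be put on states, as Casares
observed for the original reduction \cite{Cas25}. In particular, our argument
does not shorten the hardness proofs of \cite{AE25} for transition based
automata. It would be interesting to know whether those results have a
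comparably small proof.

\end{document}
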